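\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp Limits on the Scattering Peak and the Minimum\\ of Realizable Two-Point Correlation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which functions can be the two-point correlation function of a two-phase random medium? We derive a new necessary condition, linear in the spectral density and valid in every dimension $d$. At equal volume fractions it implies that a sphere of wave vectors carries at most the fraction $8/\pi^2$ of the scattered intensity. Lamellae attain this constant. We deduce the asymptotically optimal positivity condition for isotropic media at equal volume fractions: the lowest attainable value of the scaled autocovariance is $8/\pi^2+O(d^{-2})$ times the classical Bessel-function bound. Neither result follows from the triangular, Shepp or gap inequalities. We also show that those inequalities are insufficient in every dimension, which answers questions of Torquato and of Emery et al.
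\end{abstract}

\section{Introduction}

Porous solids, composites and phase-separated polymers are often described by their two-point correlation function, which can be measured by scattering and enters estimates of effective properties \cite{To02}. Construction algorithms work in the opposite direction and search for a microstructure that matches a prescribed function \cite{Ye98}. The search can succeed only if the function is realizable, so explicit tests of realizability are needed.

Torquato \cite{To06} assembled the tests known in 2006 and added a positivity condition, which bounds the two-point function from below in terms of the volume fraction. He called for further checkable conditions. He also asked whether the known conditions become sufficient in high dimensions, as had been conjectured for point processes.

Exact characterizations are now available \cite{Qu08,Ga15,EL26}. They range over all corner-positive matrices or similar abstract families, and do not by themselves supply explicit bounds. The explicit inequalities reviewed by Emery et al.\ \cite{Em26}, including those of Shepp \cite{Sh63} and Matheron \cite{Ma93}, follow from the gap inequalities of Laurent and Poljak \cite{La96}. Lachi\`eze-Rey \cite{La15} proved that Matheron's inequalities are not sufficient. The same question for Shepp's stronger inequalities is left open in \cite{Em26}.

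For isotropic media, the positivity condition is supplemented by the Bessel-function bound of Mat\'ern \cite{Ma60}, which holds for any isotropic random field. The optimal bound for two-phase media at equal volume fractions is known in the plane \cite{Bo15}. We know of no determination of it, even asymptotically, in higher dimensions.

This paper has three aims. The first is a sharp upper bound on the weight of a scattering peak. The second is the optimal positivity condition for isotropic media as $d\to\infty$. The third is to show that both bounds lie beyond the gap inequalities, and to settle the two sufficiency questions in the negative.

Our main estimate combines Bochner's formula with the quantity $u^2+|\nabla u|^2$, familiar from gradient bounds such as Modica's \cite{Mo85}. The closest work in method is that of Reggiani \cite{Re26a,Re26b}, who proved that lamellae minimize the Ohta--Kawasaki and Yukawa energies. The calibration in \cite{Re26b}, like ours, is built from a field generated by the medium and uses a divergence to complete a square. His results bound a decreasing spectral average from below in terms of the specific surface. Ours bound a peak from above and do not involve the specific surface.

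\section{Necessary Conditions}

We first recall the known conditions, then state the new ones and derive them.

Consider a statistically homogeneous medium in $\R^d$ with phase indicators ${\cal I}^{(i)}$ and volume fractions $\phi_1,\phi_2\in(0,1)$. Angular brackets denote ensemble averages, and $S_2^{(i)}({\bf r})=\av{{\cal I}^{(i)}({\bf x}){\cal I}^{(i)}({\bf x}+{\bf r})}$. We assume that $S_2^{(i)}$ is continuous, so the indicators may be taken jointly measurable. The scaled autocovariance is
\begin{equation}
f({\bf r})=\frac{S_2^{(i)}({\bf r})-\phi_i^2}{\phi_1\phi_2}=\int e^{i{\bf k}\cdot{\bf r}}\,\nu(d{\bf k}).
\end{equation}
By the Wiener--Khintchine condition, $\nu$ is a probability measure. It is the normalized scattered intensity, and equals $\tilde f({\bf k})\,d{\bf k}/(2\pi)^d$ when $f$ is integrable. The field $\sigma=2{\cal I}^{(1)}-1$ takes the values $\pm1$. Its noncentered covariance has the spectral measure
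\begin{equation}
\mu=(1-4\phi_1\phi_2)\,\delta_{\bf 0}+4\phi_1\phi_2\,\nu .\label{mu}
\end{equation}

The positivity condition of \cite{To06} is $S_2^{(i)}\ge\max(0,2\phi_i-1)$, or
\begin{equation}
f({\bf r})\ge-\min(\phi_1/\phi_2,\ \phi_2/\phi_1).\label{oldpos}
\end{equation}
The gap inequalities state that, for all points ${\bf x}_i$ and real numbers $a_i$,
\begin{equation}
\sum_{i,j}a_ia_j\av{\sigma({\bf x}_i)\sigma({\bf x}_j)}\ge\gamma(a)^2,\qquad
\gamma(a)=\min_{\epsilon_i=\pm1}\Big|\sum_i\epsilon_ia_i\Big| .\label{gap}
\end{equation}
For integers $a_i$ with odd sum we have $\gamma(a)\ge1$. This gives Shepp's inequalities, and in particular the triangular inequality
\begin{equation}
f({\bf t}-{\bf s})\ge f({\bf s})+f({\bf t})-1.\label{tri}
\end{equation}
For an isotropic medium, with $r=|{\bf r}|$ and $k=|{\bf k}|$,
\begin{equation}
f(r)=\int\Omega_d(kr)\,\nu(d{\bf k}),\qquad \Omega_d(k)=\Gamma(d/2)\,(2/k)^{d/2-1}J_{d/2-1}(k).\label{iso}
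\end{equation}
The global minimum of $\Omega_d$ is its first local minimum. We denote its position by $k_d$ and its value by $-\omega_d$. Mat\'ern's bound is
\begin{equation}
f(r)\ge-\omega_d .\label{matern}
\end{equation}
For example, $\omega_2\approx0.403$ and $\omega_3\approx0.217$.

To state the new conditions, put
\begin{equation}
\theta_*=\frac{2^{4/3}}{3}=0.8399\ldots,\qquad
\Lambda=\min\Big(\frac{2}{\pi^2\phi_1\phi_2},\ \theta_*\Big).
\end{equation}
At equal volume fractions, $\Lambda=8/\pi^2=0.8105\ldots$.

\medskip\noindent
{\bf Peak condition.} {\it For every statistically homogeneous two-phase medium in $\R^d$, $d\ge1$, and all $K>0$ and $\beta>0$,}
\begin{equation}
\int\frac{\nu(d{\bf k})}{1+\beta\,(k^2/K^2-1)^2}\ \le\ \Lambda+\frac{1.56}{\beta}.\label{peak}
\end{equation}

\noindent
{\bf Positivity condition.} {\it If the medium is also isotropic and $d\ge2$, then for all $r$}
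\begin{equation}
f(r)\ \ge\ -\omega_d\Big(\Lambda+\frac{200}{(d-1)^2}\Big).\label{pos}
\end{equation}

Testing (\ref{peak}) requires one integral for each pair $(K,\beta)$. The choice $\beta=1/\varepsilon$ shows that the shell $|k^2/K^2-1|\le\varepsilon$ carries at most the fraction $\Lambda+3\varepsilon$ of the intensity. Condition (\ref{pos}) improves on (\ref{matern}) at every volume fraction once $d\ge37$. Section 3 shows that the constant $8/\pi^2$ is optimal in both conditions.

\subsection*{An inequality for smooth random fields}

Both conditions rest on the following estimate. {\it Let $u$ be a real, statistically homogeneous random field on $\R^d$. Suppose that its realizations are smooth, and that $u$ and its derivatives up to order three are bounded by a nonrandom constant. Then}
\begin{equation}
\av{|u|}\ \le\ \frac2\pi\,\big\langle\sqrt{u^2+|\nabla u|^2}\,\big\rangle+\av{(\Delta u+u)^2}^{1/2}.\label{key}
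\end{equation}
Equality holds for a randomly shifted cosine wave of unit wavenumber.

To prove (\ref{key}), set $\kappa=2/\pi$, $w=|\nabla u|$, $R=\sqrt{u^2+w^2}$ and $e=\Delta u+u$. Let $A$ be the Hessian of $u$. Where $w>0$, write
\[
u=R\cos t,\quad w=R\sin t\quad(0<t<\pi),\qquad {\bf n}=\nabla u/w,\qquad y={\bf n}\cdot A{\bf n}-\Delta u,
\]
and abbreviate $s=\sin t$, $c=\cos t$. Both $e$ and $y$ vanish for the cosine wave. We shall construct a vector field whose divergence is at least $|u|-\kappa R$, up to errors controlled by $e$.

\medskip\noindent
{\it Step 1: two profiles.} For $0<t\le\pi/2$ define
\[
N=s-tc,\qquad G=\frac{\kappa t}{s}-1,\qquad H=\frac{\kappa}{s}\int_0^tN(\tau)\cos\tau\,d\tau .
\]
Extend $G$ and $H$ by $G(\pi-t)=-G(t)$ and $H(\pi-t)=H(t)$. Since $G(\pi/2)=H'(\pi/2)=0$, both are $C^1$ on $(0,\pi)$. Put $g=G'sc$ and $b=Hs+H'c$. Differentiation gives
\begin{equation}
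(Gs)'=\kappa-|c|,\qquad (Hs)'=gs .\label{ode}
\end{equation}
We also need the bounds
\begin{equation}
H'c\ge0,\qquad 0<\frac Hs\le b\le\frac\kappa3,\qquad g^2\le\frac{3\kappa}{4}\,b,\qquad |G+g|\le1-\kappa .\label{bounds}
\end{equation}

By symmetry it suffices to check them for $t\le\pi/2$. We have
\[
N(t)=\int_0^t\frac{2\tau}{\sin2\tau}\;d\Big(\frac{\sin^3\tau}{3}\Big),
\]
and the integrand is increasing. Hence $N/s^3$ increases from $1/3$ to $1$. With $h=H/\kappa$, it follows that $N/12\le s^3/12\le h\le N/4$. Moreover,
\[
h'=(N-h)\frac cs\ge0,\qquad g=\kappa N\frac cs,\qquad b=\kappa\,\frac{hs^2+(N-h)c^2}{s}.
\]
Thus $b\ge\kappa h/s$, and $b\le\kappa s^2(s^2/4+c^2)\le\kappa/3$. Next,
\[
b\ge\kappa N\,\frac{s^2+9c^2}{12s}\ge\frac43\kappa Nsc^2\ge\frac{4g^2}{3\kappa},
\]
where we used $(s^2+9c^2)(s^2+c^2)\ge16s^2c^2$ and $N\le s^3$. Finally, $\kappa-1\le G\le0$ and $0\le g\le\kappa s^2c<1-\kappa$. This proves (\ref{bounds}).

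\medskip\noindent
{\it Step 2: the vector field.} Fix $\delta>0$ and put $\rho=R+\delta$. Define
\[
{\bf X}=G(t)\nabla u+(A-\Delta u\,I)\,M{\bf n},\qquad M=\frac{R}{\rho}\,H(t),
\]
with ${\bf X}=0$ where $w=0$. The functions $G$ and $H/s$ are bounded and have bounded derivatives. Therefore $G\nabla u$ and $M{\bf n}=(H/s)\nabla u/\rho$ are Lipschitz functions of $(u,\nabla u)$. So ${\bf X}$ is Lipschitz in space and bounded by a nonrandom constant.

Consider a point where $w>0$. There $\nabla w=A{\bf n}$, which gives $\nabla u\cdot\nabla t=s\,[(y+e)c-R]$. By (\ref{ode}),
\begin{equation}
\dv(G\nabla u)=|u|-\kappa R+(G+g)e+gy .\label{div1}
\end{equation}

Regard $M$ as a function of $(u,w)$. Then
\begin{equation}
M_w=\frac{\delta Hs}{\rho^2}+\frac{H'c}{\rho},\qquad
\frac{\delta b}{\rho^2}\le M_w\le\frac b\delta,\qquad \frac Mw\le\frac b\rho .\label{Mw}
\end{equation}
The rows of $A-\Delta u\,I$ are divergence free, and $\partial_in_j=[A_{ij}-(A{\bf n})_in_j]/w$. With $\|A\|^2=\sum A_{ij}^2$, we obtain
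\begin{align*}
\dv\big[(A-\Delta u\,I)M{\bf n}\big]
={}&M_uwy+M_w\big(|A{\bf n}|^2-\Delta u\;{\bf n}\cdot A{\bf n}\big)\\
&+\frac Mw\big(\|A\|^2-|A{\bf n}|^2+y\,\Delta u\big).
\end{align*}
Now use $\|A\|\ge|A{\bf n}|\ge|{\bf n}\cdot A{\bf n}|$ and $\Delta u=e-u$. The right side is at least
\begin{equation}
M_wy^2+ye\Big(M_w+\frac Mw\Big)+y\Big(wM_u-uM_w-\frac{uM}{w}\Big).\label{div2}
\end{equation}
Since $wM_u-uM_w=-\partial M/\partial t$, the last bracket equals $-(R/\rho)(H'+Hc/s)$. By (\ref{ode}) this is $-Rg/\rho$. It cancels the term $gy$ in (\ref{div1}) up to the factor $\delta/\rho$, which is the reason for our choice of $H$.

\medskip\noindent
{\it Step 3: completing the square.} Adding (\ref{div1}) and (\ref{div2}) gives
\[
\dv{\bf X}\ge|u|-\kappa R+(G+g)e+M_wy^2+By,\qquad
B=\frac{\delta g}{\rho}+e\Big(M_w+\frac Mw\Big).
\]
By (\ref{Mw}) and (\ref{bounds}),
\[
\frac{|B|}{\sqrt{M_w}}\le|g|\sqrt{\frac\delta b}+2|e|\sqrt{\frac b\delta}\le\sqrt{\frac{3\kappa\delta}{4}}+|e|\sqrt{\frac{4\kappa}{3\delta}} .
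\]
Since $M_wy^2+By\ge-B^2/(4M_w)$, we conclude that
\begin{equation}
\dv{\bf X}\ \ge\ |u|-\kappa R-(1-\kappa)|e|-\frac{3\kappa\delta}{8}-\frac{2\kappa e^2}{3\delta}.\label{point}
\end{equation}
At almost every point of the set $\{w=0\}$ we have $\dv{\bf X}=0$ and $A=0$, because a Lipschitz function has zero derivative almost everywhere on its zero set. There $R=|e|=|u|$, so (\ref{point}) holds as well.

\medskip\noindent
{\it Step 4: averaging.} Average (\ref{point}) over a cube and over the ensemble, and let the cube grow. The left side tends to zero because ${\bf X}$ is bounded. The infimum over $\delta$ of $3\kappa\delta/8+2\kappa\av{e^2}/(3\delta)$ is $\kappa\av{e^2}^{1/2}$. Together with $\av{|e|}\le\av{e^2}^{1/2}$, this proves (\ref{key}).

\subsection*{Derivation of the peak condition}

Rescale lengths so that $K=1$. Put $x=k^2-1$ and $W=(1+\beta x^2)^{-1}$. Let $m({\bf k})$ be smooth, even and compactly supported, with $0\le m\le W$. Let $u$ be the convolution of $\sigma$ with the kernel whose Fourier transform is $m$. This kernel is a Schwartz function, so (\ref{key}) applies to $u$. Define
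\[
Z=\int m\,d\mu,\qquad P=\int m^2\,d\mu,\qquad Q=\int m^2x^2\,d\mu .
\]
Then $P+\beta Q\le Z$ and $\av{e^2}=Q$. Also
\[
\av{R^2}=\int m^2(2+x)\,d\mu\le2P+\sqrt{PQ}\le2\big(\sqrt P+\tfrac14\sqrt Q\big)^2 .
\]
Because $|\sigma|=1$, we have $Z=\av{\sigma u}\le\av{|u|}$. By (\ref{key}) and the Cauchy--Schwarz inequality,
\[
Z\le\frac{2\sqrt2}{\pi}\sqrt P+\Big(1+\frac{\sqrt2}{2\pi}\Big)\sqrt Q
\le\Big(\frac{8}{\pi^2}+\frac{1.501}{\beta}\Big)^{1/2}\sqrt Z .
\]
Letting $m$ increase to $W$ and using (\ref{mu}), we find
\begin{equation}
4\phi_1\phi_2\int W\,d\nu\le\frac8{\pi^2}+\frac{1.501}{\beta}.\label{main}
\end{equation}
If $\Lambda=2/(\pi^2\phi_1\phi_2)$, then $4\phi_1\phi_2\ge8/(\pi^2\theta_*)>0.965$, and (\ref{peak}) follows.

The case $\Lambda=\theta_*$ needs only the triangular inequality. The argument is in the spirit of the use of subadditivity for Gaussian sets in \cite{Ki12}. By (\ref{tri}), $2f({\bf r})-f(2{\bf r})\le1$. Averaging over a centered Gaussian vector ${\bf r}$ of suitable variance gives $\int(2v-v^4)\,d\nu\le1$, with $v=2^{-k^2/3}$. Equivalently,
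\[
\int V\,d\nu\le\theta_*,\qquad V(x)=\tfrac43\,2^{-x/3}-\tfrac13\,2^{-4x/3}.
\]
We have $V(0)=1$ and $V'(0)=0$. For $x\ge-1$ we also have $V\ge0$ and $V''>-1$. Hence $V\ge\max(0,1-x^2/2)$. On the other hand, $W$ is convex and decreasing in $x^2$, and is below $1/(2\beta)$ at $x^2=2$. Hence $W\le V+1/(2\beta)$. This completes the proof of (\ref{peak}).

\subsection*{Derivation of the positivity condition}

The idea is that the negative part of $\Omega_d$ is a narrow peak when $d$ is large. Let $d\ge3$ and $\alpha=(d-1)/2$. Let $j<k_d$ be the first positive zero of $\Omega_d$; it is classical that $j>d/2-1$. By Bessel's equation, the function $Y(k)=-(k/k_d)^\alpha\,\Omega_d(k)/\omega_d$ satisfies
\[
Y''+pY=0,\qquad p(k)=1-\frac{\alpha(\alpha-1)}{k^2},\qquad Y(k_d)=1,\qquad Y'(k_d)=\frac{\alpha}{k_d}.
\]
For $k\ge j$ the coefficient $p$ is positive and nondecreasing.

Between $j$ and its next zero, $Y$ is positive and concave, so it lies below its tangent at $k_d$. It reaches a maximum in this interval, to the right of $k_d$. From there on $|Y|$ stays below that maximum, because $Y^2+Y'^2/p$ is nonincreasing. Therefore, with $\xi=\alpha(k/k_d-1)$,
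\begin{equation}
|\Omega_d(k)|\le\omega_d\,(1+\xi)\,(1+\xi/\alpha)^{-\alpha}\qquad\mbox{for all } k\ge j,\label{env}
\end{equation}
and $\xi\ge-1$ in this range.

For $d\le30$ the bracket in (\ref{pos}) exceeds one, so (\ref{pos}) follows from (\ref{matern}). Suppose then that $\alpha\ge15$. We claim that
\begin{equation}
(1+\xi/\alpha)^\alpha\ge(1+\xi)\Big[1+\frac{\xi^2}{8}\Big(1+\frac{\xi}{2\alpha}\Big)^2\Big]\qquad\mbox{for }\xi\ge-1 .\label{poly}
\end{equation}
For $-1\le\xi\le0$, the second derivative of the left side is at least $(1-1/\alpha)^{\alpha-1}>1/4$. The left side is thus at least $1+\xi+\xi^2/8$, which suffices.

For $\xi\ge0$, the left side increases with $\alpha$ and the right side decreases, so we may take $\alpha=15$. The coefficients of $\xi^2,\ldots,\xi^5$ are then
\[
\tfrac7{15},\ \tfrac{91}{675},\ \tfrac{91}{3375},\ \tfrac{1001}{253125}\quad\mbox{(left)},\qquad
\tfrac18,\ \tfrac2{15},\ \tfrac{61}{7200},\ \tfrac1{7200}\quad\mbox{(right)}.
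\]
Each coefficient on the left exceeds its counterpart, which proves (\ref{poly}).

Take $\beta=\alpha^2/32=(d-1)^2/128$. The square bracket in (\ref{poly}) then equals $1+\beta(k^2/k_d^2-1)^2$. Since $\Omega_d>0$ for $k<j$, relations (\ref{env}) and (\ref{poly}) give
\[
-\Omega_d(k)\le\frac{\omega_d}{1+\beta(k^2/k_d^2-1)^2}\qquad\mbox{for all } k\ge0 .
\]
Insert this in (\ref{iso}) and apply (\ref{peak}) with $K=k_d/r$. As $1.56\times128<200$, we obtain (\ref{pos}).

\section{Illustrative Examples}

\subsection*{Lamellae}

Take parallel layers of period $2\pi/K$, with a uniformly random shift and orientation. The Fourier series of a square wave shows that $\nu$ gives the sphere $k=nK$ the weight
\[
\lambda_n=\frac{2\sin^2(n\pi\phi_1)}{n^2\pi^2\phi_1\phi_2},\qquad n=1,2,\ldots
\]
At $\phi_1=1/2$ we have $\lambda_1=8/\pi^2$, and the left side of (\ref{peak}) exceeds
\[
\frac{8}{\pi^2}+\frac{8}{9\pi^2(1+64\beta)} .
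\]
So neither the constant $8/\pi^2$ nor the order $1/\beta$ of the correction can be improved, in any dimension.

For $d\ge3$ and $n\ge2$, the bound (\ref{env}) gives $|\Omega_d(nk_d)|\le\omega_d(1+\alpha)2^{-\alpha}$. Hence
\[
f(k_d/K)\le-\omega_d\big[\lambda_1-(d+1)2^{-(d+1)/2}\big].
\]
Combining this with (\ref{pos}), we find that at $\phi_1=1/2$, as $d\to\infty$,
\begin{equation}
\inf_{\text{isotropic media}}\ \inf_r\,S_2^{(i)}(r)=\frac14-\Big(\frac{2}{\pi^2}+O(d^{-2})\Big)\omega_d .\label{sharp}
\end{equation}
For comparison, (\ref{oldpos}) gives the lower bound $0$, and (\ref{matern}) gives $1/4-\omega_d/4$.

Long-range order is not needed for these conclusions. Fill each cell of an isotropic Poisson hyperplane tessellation with an independent copy of the lamellar medium. This multiplies $f$ by $e^{-\varepsilon r}$, where $\varepsilon>0$ can be made arbitrarily small.

\subsection*{Functions with a Gaussian component}

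A pure Gaussian is excluded by its zero slope at the origin \cite{To06}. The slope can be repaired by taking
\[
f(r)=\theta e^{-r^2}+(1-\theta)f_1(r),\qquad 0<\theta<1,
\]
where $f_1$ is any isotropic correlation function in $\R^d$. Choose $K^2=2d$. Under the spectral measure of the Gaussian, $k^2/K^2$ has mean $1$ and variance $2/d$. The left side of (\ref{peak}) is therefore at least $\theta-2\beta/d$. Optimizing over $\beta$ shows that realizability requires
\[
\theta\le\Lambda+\sqrt{12.5/d},
\]
whatever $f_1$ may be. At $\phi_1=1/2$, the weight $\theta=8/\pi^2$ is attained in every dimension by lamellae with a Gaussian random wave vector.

\subsection*{Unrealizable functions that satisfy every gap inequality}

Let $\phi_1=1/2$, so that the covariance of $\sigma$ is $f$. Call a radial function $f$ with $f(0)=1$ {\it admissible} in $\R^d$ if it is Lipschitz, has a finite negative slope at the origin, decays exponentially, and satisfies all of the inequalities (\ref{gap}). Such a function passes every explicit test listed in \cite{To06}. We prove three statements.

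\begin{enumerate}
\item[(a)] {\it There is a single function $f(r)$ that is admissible in every dimension and violates (\ref{peak}) for all large $d$.}
\item[(b)] {\it For each $\theta<\theta_*$ and all large $d$, some function admissible in $\R^d$ has $\inf f<-\theta\omega_d$.}
\item[(c)] {\it In every dimension $d\ge1$, some admissible function is not realizable.}
\end{enumerate}

By (a) and (b), neither new condition follows from the gap inequalities. More precisely, in high dimensions those inequalities yield the constant $\theta_*$ and no better, whereas the true constant is $8/\pi^2$. Statements (a) and (c) answer the sufficiency questions of \cite{To06} and \cite{Em26}.

The construction starts from a covariance with a jump at the origin, the ``nugget effect'' of geostatistics \cite{Em26}. Let $q$ be a continuous, radial, positive semidefinite function on $\R^D$ with $q(0)=1$. For $0<\theta<1$ put
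\[
F({\bf z},{\bf z})=1,\qquad F({\bf z},{\bf z}')=\theta\,q({\bf z}-{\bf z}')\quad({\bf z}\ne{\bf z}').
\]

\medskip\noindent
{\it Step 1: reduction to few points.} Suppose that on every set of fewer than $1/(1-\theta)$ points, $F$ has the form $\av{\sigma_i\sigma_j}$ for some variables $\sigma_i=\pm1$. We show that $F$ then satisfies all gap inequalities.

Merging coincident points cannot decrease $\gamma(a)$, so we may assume that the points ${\bf z}_i$ are distinct. Write $\|a\|_F^2=\sum a_ia_jF({\bf z}_i,{\bf z}_j)$ and $\gamma=\gamma(a)$. We have $\|a\|_F^2\ge(1-\theta)\sum a_i^2$. There is thus nothing to prove unless fewer than $1/(1-\theta)$ entries satisfy $|a_i|\ge\gamma$. Let $a'$ consist of these entries, and let $\ell$ be the sum of the absolute values of the others.

Fix signs for $a'$ with signed sum $\Sigma\ge0$. Start with all other entries counted positively, so that the total is at least $\gamma$. Now reverse them one at a time. Each reversal changes the total by less than $2\gamma$, so the total cannot cross the forbidden interval $(-\gamma,\gamma)$. Hence $\Sigma-\ell\ge\gamma$, which means that $\gamma(a')\ge\gamma+\ell$. By our supposition $\|a'\|_F\ge\gamma(a')$. Consequently $\|a\|_F\ge\|a'\|_F-\ell\ge\gamma$.

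\medskip\noindent
{\it Step 2: three kernels.} The supposition of Step 1 holds in the following cases:
\begin{enumerate}
\item[(i)] $\theta=2/3$ and $q$ is arbitrary;
\item[(ii)] $\theta\le\theta_*$ and $q({\bf z})=e^{-|{\bf z}|^2}$;
\item[(iii)] $\theta<\theta_*$ is fixed, $q({\bf z})=\Omega_D(|{\bf z}|)$, and $D$ is large.
\end{enumerate}
Case (i) involves at most two points and is immediate.

The other cases involve at most six points. We use the known facets of the cut polytope \cite[Sec.~30.6]{De97}. A symmetric matrix $F$ with unit diagonal and order between three and six has the form $\av{\sigma_i\sigma_j}$ if and only if $\sum a_ia_jF_{ij}\ge1$ for every integer vector whose nonzero entries have absolute values
\[
(1,1,1),\qquad(1,1,1,1,1)\qquad\mbox{or}\qquad(2,1,1,1,1,1).
\]
For case (ii), put $E=\sum a_ia_j\exp(-|{\bf z}_i-{\bf z}_j|^2)$.

For three entries, only $a=(1,1,-1)$ needs attention. Let $r_1,r_2$ be the distances from the first two points to the third. Put $v_i=e^{-r_i^2}$ and $v=e^{-r_1r_2}$. Then $v_1v_2\le v^2$. The Cauchy--Schwarz inequality for the exponential series gives $(1-v_1)(1-v_2)\ge v_1v_2(1/v-1)^2$. Since $|{\bf z}_1-{\bf z}_2|\le r_1+r_2$,
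\begin{align*}
\frac{3-E}{2}&\le v_1+v_2-v_1v_2v^2\le1+v_1v_2\big[1-v^2-(1/v-1)^2\big]\\
&\le\max(1,\,2v-v^4)\le1/\theta_* .
\end{align*}
Thus $E\ge3-2/\theta_*$.

For five entries, we may assume $\sum a_i>0$. Choose unit vectors $\psi_i$ with $\psi_i\cdot\psi_j=\exp(-|{\bf z}_i-{\bf z}_j|^2/2)$. The matrix $T=\sum a_i\psi_i\psi_i^{\top}$ has ${\rm tr}\,T=\sum a_i$ and ${\rm tr}\,T^2=E$. If $\sum a_i=1$, then $T$ has at most three positive eigenvalues, so $E\ge1/3$. Otherwise its trace is at least three and its rank at most five, so $E\ge9/5$.

For six entries we use only $E\ge0$. In the three cases, $\|a\|_F^2=\theta E+(1-\theta)\sum a_i^2$ is at least
\[
3-2\theta/\theta_*,\qquad 5-14\theta/3,\qquad 9(1-\theta),
\]
respectively. All three numbers are at least one for $\theta\le\theta_*$, which proves (ii). They exceed one for $\theta<\theta_*$. Case (iii) follows, because $\Omega_D(\sqrt{2D}\,r)\to e^{-r^2}$ uniformly in $r\ge0$ as $D\to\infty$ \cite{Sc38}.

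\medskip\noindent
{\it Step 3: removing the jump.} Cover $\R^D$ by a cubic grid of mesh $\varepsilon$ with a uniformly random shift. Let $[{\bf z}]$ be the center of the cube containing ${\bf z}$. Let $L$ be an independent random matrix of one of two kinds. Either $D=d$ and $L$ is a uniformly random orthogonal matrix, or $L$ is a $D\times d$ matrix of independent centered Gaussians of variance $1/D$. Define
\begin{equation}
f_\varepsilon(r)=e^{-\varepsilon r}\,\big\langle F([L{\bf x}],[L{\bf x}'])\big\rangle,\qquad r=|{\bf x}-{\bf x}'| .\label{feps}
\end{equation}
The right side depends only on $r$. For Gaussian $L$ it does not depend on $d$.

The gap inequalities are preserved under composition with any map and under averaging. They are also preserved under multiplication by the covariance of a $\pm1$ field, since $\gamma(a)$ is invariant under sign changes. The factor $e^{-\varepsilon r}$ is such a covariance: assign independent signs to the cells of a Poisson hyperplane tessellation. So $f_\varepsilon$ satisfies (\ref{gap}) in each of the cases (i)--(iii).

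Averaging over the shift of the grid replaces $F(\cdot,{\bf 0})$ by its multilinear interpolant on $\varepsilon\mathbb{Z}^D$. This interpolant is Lipschitz and bounded by one. Near the origin it equals $1-C\sum|z_i|+O(|{\bf z}|^2)$ with $C>0$. Hence $f_\varepsilon$ is admissible.

\medskip\noindent
{\it Proof of (a).} Use case (ii) with $\theta=\theta_*$, Gaussian $L$ and $\varepsilon=1/D$. As $D\to\infty$, the length $|L({\bf x}-{\bf x}')|$ tends to $r$ in probability, and the diameter of the cubes tends to zero. Thus $f_\varepsilon(r)\to\theta_*e^{-r^2}$ for each $r>0$.

Each $f_\varepsilon$ is positive semidefinite in all dimensions. By Schoenberg's theorem \cite{Sc38}, $f_\varepsilon(r)=\int e^{-\tau r^2}\,\Pi_D(d\tau)$ for a probability measure $\Pi_D$ on $[0,\infty)$. By the continuity theorem for Laplace transforms, $\Pi_D$ converges vaguely to $\theta_*\delta_1$. We can therefore fix $D$ so that
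\begin{equation}
\int\frac{\Pi_D(d\tau)}{1+100(\tau-1)^2}>0.83 .\label{viol}
\end{equation}
Now take $\beta=100$ and $K^2=2d$, and let $d\to\infty$. Under the spectral measure of $e^{-\tau r^2}$, the ratio $k^2/K^2$ tends to $\tau$ in probability. So the left side of (\ref{peak}) tends to the integral in (\ref{viol}), while the right side is below $0.827$.

\medskip\noindent
{\it Proof of (b).} Use case (iii) with $D=d$, orthogonal $L$, and a parameter $\theta'\in(\theta,\theta_*)$. As $\varepsilon\to0$, we have $f_\varepsilon(k_d)\to-\theta'\omega_d$.

\medskip\noindent
{\it Proof of (c).} Use case (i) with $D=d$, $q=\Omega_d$ and orthogonal $L$. Then $f_\varepsilon(r)\to\frac23\Omega_d(r)$ for $r>0$. Suppose that $f_\varepsilon$ were realized by fields $\sigma_\varepsilon$ along a sequence $\varepsilon\to0$. Convolve these fields with the Gaussian probability density whose Fourier transform is $e^{-k^2/20}$.

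The smoothed fields have uniformly bounded derivatives of each order. A subsequence therefore converges in law to a smooth homogeneous field $u$ with $|u|\le1$ and covariance $\frac23e^{-1/10}\Omega_d$. It follows that $\av{(\Delta u+u)^2}=0$. Each realization is then a bounded solution of $\Delta u=-u$, so its restriction to any line is entire of exponential type at most one. The Duffin--Schaeffer form of Bernstein's inequality \cite[Sec.~11.4]{Bo54} states that a real function of this type, bounded by one, obeys $u^2+u'^2\le1$. Hence $u^2+|\nabla u|^2\le1$. But $\av{u^2+|\nabla u|^2}=\frac43e^{-1/10}>1$, a contradiction.

\section{Conclusions}

We have derived a checkable condition on the spectral density of any statistically homogeneous two-phase medium. At equal volume fractions its constant $8/\pi^2$ is optimal in every dimension. It leads to the asymptotically optimal positivity condition (\ref{sharp}) for isotropic media. The gap inequalities cannot reach this constant in high dimensions, and they are insufficient for realizability in every dimension.

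Two questions remain open. First, for $\phi_1\ne1/2$ we know only that the optimal constant lies between the lamellar value $\lambda_1$ and $\Lambda$. These differ by $O((\phi_1-1/2)^2)$ near equal volume fractions. Second, (\ref{pos}) improves on Mat\'ern's bound only in high dimensions. In the plane, the exact infimum of $f$ at $\phi_1=1/2$ is $-1/3$, and lamellae attain it \cite{Bo15}. It is natural to ask whether lamellae attain the exact infimum in every dimension.

\begin{thebibliography}{99}

\bibitem{To02} S. Torquato, {\it Random Heterogeneous Materials}, Springer, 2002.

\bibitem{Ye98} C. L. Y. Yeong and S. Torquato, Reconstructing random media, {\it Phys. Rev. E} {\bf 57} (1998) 495.

\bibitem{To06} S. Torquato, Necessary conditions on realizable two-point correlation functions of random media, arXiv:cond-mat/0606577 (2006).

\bibitem{Qu08} J. A. Quintanilla, Necessary and sufficient conditions for the two-point phase probability function of two-phase random media, {\it Proc. R. Soc. A} {\bf 464} (2008) 1761.

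\bibitem{Ga15} B. Galerne and R. Lachi\`eze-Rey, Random measurable sets and covariogram realizability problems, {\it Adv. Appl. Probab.} {\bf 47} (2015) 611.

\bibitem{EL26} X. Emery and C. Lantu\'ejoul, On the compatibility between the spatial moments and the codomain of a real random field, arXiv:2602.03740 (2026).

\bibitem{Em26} X. Emery, C. Lantu\'ejoul, N. Mery and M. Maleki, Towards a complete characterization of indicator variograms and madograms, arXiv:2601.19800 (2026).

\bibitem{Sh63} L. A. Shepp, On positive-definite functions associated with certain stochastic processes, technical report, Bell Laboratories, 1963.

\bibitem{Ma93} G. Matheron, Une conjecture sur la covariance d'un ensemble al\'eatoire, {\it Cahiers de G\'eostatistique} {\bf 3} (1993) 107.

\bibitem{La96} M. Laurent and S. Poljak, Gap inequalities for the cut polytope, {\it European J. Combin.} {\bf 17} (1996) 233.

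\bibitem{La15} R. Lachi\`eze-Rey, The convex class of realisable unit covariances, arXiv:1301.4402 (2013).

\bibitem{Ma60} B. Mat\'ern, {\it Spatial Variation}, 2nd ed., Springer, 1986.

\bibitem{Bo15} T. Bourgeat, M. Heinrich, P. Melotti and J.-M. Robert, A probabilistic Hadwiger--Nelson problem, arXiv:1501.02441 (2015).

\bibitem{Mo85} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, {\it Comm. Pure Appl. Math.} {\bf 38} (1985) 679.

\bibitem{Re26a} D. Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, arXiv:2610.08485 (2026).

\bibitem{Re26b} D. Reggiani, A calibration approach to lamellar minimizers of the Ohta--Kawasaki and Yukawa energies, arXiv:2612.39434 (2026).

\bibitem{Ki12} G. Kindler and R. O'Donnell, Gaussian noise sensitivity and Fourier tails, {\it Proc. 27th IEEE Conference on Computational Complexity} (2012) 137.

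\bibitem{De97} M. M. Deza and M. Laurent, {\it Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem{Sc38} I. J. Schoenberg, Metric spaces and completely monotone functions, {\it Ann. of Math.} {\bf 39} (1938) 811.

\bibitem{Bo54} R. P. Boas, {\it Entire Functions}, Academic Press, 1954.

\end{thebibliography}

\end{document}
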